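\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}

\begin{document}

\title{Bayesian Generalized Network Design in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit \emph{Bayesian generalized network design} (Emek et al., ESA 2019),
where each user selects network resources knowing her own request and only the
distribution of the other requests.
Emek et al.\ obtain a constant \emph{Bayesian competitive ratio} in strongly
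polynomial time by simulating approximate best response dynamics with
estimated costs.
We give a short, self-contained proof of this theorem:
It suffices to visit each user once and serve each of her possible requests
greedily, according to the expected marginal costs.
The resulting bound equals the one known for the online greedy algorithm,
which sees the earlier requests (Li et al., 2026).
\end{abstract}

\section{Introduction}
\label{section:introduction}
When the cost of a link grows faster than its load, the users of a network
should keep out of each other's way.
Often, though, a user has only statistics about where the others are going.
How much is lost by relying on these statistics?
How elaborate must an algorithm be in order to exploit them?

Emek, Kutten, Lavi, and Shi \cite{EKLS19} answered the first question within
the \emph{Bayesian ignorance} framework of Alon et al.~\cite{AEFT12}.
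For a broad family of problems with independent requests, they compute, in
strongly polynomial time, local decision rules whose expected cost is within a
constant factor of the expected full information optimum.
Their proof defines a cost sharing game, estimates the players' costs by moment
and tail inequalities, and controls approximate best response dynamics through
smoothness and a potential function.

Our contribution concerns the second question.
We prove the same theorem with a different algorithm, a single greedy pass over
the agents.
The analysis consists of a telescoping sum and one convexity inequality, and
the implementation is a one-line recurrence.

\subsection{Model}
\label{section:model}
The model is that of \cite{EKLS19}.
Section~\ref{section:routing} describes it for routing and
Section~\ref{section:bgnd} gives its general form.

\subsubsection{Special Case: Bayesian Routing}
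\label{section:routing}
There are $N$ \emph{agents} sharing a directed or undirected graph
$G = (V, E)$.
The input lists, for each agent $i \in [N]$, a finite set $T_{i}$ of
\emph{types} and a \emph{prior distribution} $p_{i}$ on it.
A type $t_{i} \in T_{i}$ names a source and a destination, and the paths between
them form its (nonempty) set $A_{i}^{t_{i}} \subseteq 2^{E}$ of \emph{actions}.
The types are independent, so the \emph{type profile}
$t = (t_{1}, \dots, t_{N})$ has distribution
$p = p_{1} \times \cdots \times p_{N}$.

An \emph{action profile} $a = (a_{1}, \dots, a_{N})$ places a \emph{load} of
$l_{e}^{a} = |\{ i : e \in a_{i} \}|$ on edge $e$.
A load of $l$ costs $F_{e}(l) = \xi_{e} \cdot l^{\alpha}$, where $\xi_{e} > 0$
and $\alpha > 1$ is a constant.
A \emph{strategy} $s_{i}$ prescribes an action
$s_{i}(t_{i}) \in A_{i}^{t_{i}}$ for each $t_{i} \in T_{i}$; in particular, it
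cannot consult the types of the other agents.
An algorithm has to output a \emph{strategy profile}
$s = (s_{1}, \dots, s_{N})$, and we write
$s(t) = (s_{1}(t_{1}), \dots, s_{N}(t_{N}))$.

\paragraph{Bayesian Competitive Ratio}
With $A^{t} = A_{1}^{t_{1}} \times \cdots \times A_{N}^{t_{N}}$, the cost of $s$
and the full information optimum are
\[
C(s) \; = \; \Ex_{t \sim p}\Big[ \sum_{e \in E} F_{e}\big(l_{e}^{s(t)}\big) \Big]
\qquad \text{and} \qquad
\OPT(t) \; = \; \min_{a \in A^{t}} \sum_{e \in E} F_{e}(l_{e}^{a}) \, .
\]
An algorithm has \emph{Bayesian competitive ratio (BCR)} at most $\beta$ if its
output satisfies $C(s) \leq \beta \cdot \Ex_{t \sim p}[\OPT(t)]$ on all
instances.

\begin{theorem} \label{theorem:routing}
Bayesian routing has a deterministic, fully combinatorial, strongly polynomial
time algorithm with BCR at most $(2^{1 / \alpha} - 1)^{-\alpha}$.
\end{theorem}

\subsubsection{Bayesian Generalized Network Design}
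\label{section:bgnd}
In a \emph{Bayesian generalized network design (BGND)} problem, $E$ is any
finite set of \emph{resources} and each $A_{i}^{t_{i}}$ is any nonempty,
succinctly represented family of subsets of $E$, such as the Steiner trees of a
terminal set.
Loads, strategies, $C(s)$, $\OPT(t)$, and the BCR keep their definitions.

\paragraph{Generalized Cost Functions}
The cost of resource $e$ may now be a sum of powers,
\[
F_{e}(l) \; = \; \sum_{j \in [q]} \xi_{e, j} \cdot l^{\alpha_{j}} \, ,
\]
with coefficients $\xi_{e, j} \geq 0$ and constant real exponents
$\alpha_{j} \geq 1$.
From here on, $\alpha = \max_{j \in [q]} \alpha_{j}$.

\paragraph{Action Oracles}
For a weight vector $w \in \mathbb{R}_{\geq 0}^{E}$ and a set $b \subseteq E$,
write $w(b) = \sum_{e \in b} w(e)$.
The action sets are accessed through an \emph{action $\varrho$-oracle},
$\varrho \geq 1$.
On input $(i, t_{i}, w)$, it returns some $a_{i} \in A_{i}^{t_{i}}$ with
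$w(a_{i}) \leq \varrho \cdot w(a_{i}')$ for all $a_{i}' \in A_{i}^{t_{i}}$.

\begin{theorem} \label{theorem:main}
Every BGND problem with an action $\varrho$-oracle has a deterministic algorithm
with BCR at most
\[
\Big( (1 + 1 / \varrho)^{1 / \alpha} - 1 \Big)^{-\alpha}
\; \leq \;
\Big( \frac{\alpha \varrho}{\ln 2} \Big)^{\alpha} \, .
\]
The algorithm calls the oracle once for each type of each agent.
Apart from these calls, it is fully combinatorial and strongly polynomial, so a
strongly polynomial oracle yields a strongly polynomial algorithm.
\end{theorem}

This is the main result of \cite{EKLS19} (Theorem~1.2 in the arXiv version),
including its $O(\varrho^{\alpha})$ dependence on the oracle.
Theorem~\ref{theorem:routing} is the case $\varrho = 1$, with Dijkstra's
algorithm as the oracle.

\subsection{Related Works}
\label{section:related}
Generalized network design was introduced in \cite{EKLS18} and its Bayesian
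version in \cite{EKLS19}.
We know of no earlier proof of a constant BCR for BGND other than that of
\cite{EKLS19}.
Their algorithm runs for up to $\Theta(N \log N)$ rounds, each of which makes as
many oracle calls as our entire algorithm.
For routing with quadratic costs, their bound evaluates to
$6 + 2 \sqrt{5} \approx 10.47$, and Theorem~\ref{theorem:routing} gives
$3 + 2 \sqrt{2} \approx 5.83$.

The greedy rule comes from online load balancing, where it was analyzed by
Awerbuch et al.~\cite{AAGKKV95} and, tightly, by Caragiannis \cite{Car08}.
In congestion games it is known as a one-round walk of cooperative players
(see, e.g., \cite{BV22}).
Nagarajan and Wang \cite{NW20} analyze a modified greedy rule for online
generalized network design by dual fitting.

Technically, the work closest to ours is that of Li, Li, and Nagarajan
\cite{LLN26}, who prove the ratio
$((1 + 1 / \varrho)^{1 / \alpha} - 1)^{-\alpha}$ for the plain greedy rule in
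online generalized network design.
When every agent has a single type, our algorithm is theirs and our analysis is
essentially theirs.
In particular, the convexity inequality of Section~\ref{section:smoothness}
appears in \cite{LLN26}.
An online algorithm, however, chooses the action of agent $i$ after seeing the
realized requests of agents $1, \dots, i - 1$, which a strategy may not do.
The observation that we add is that this information can be averaged out,
exactly and efficiently, with no loss in the bound.

The $(\lambda, \mu)$ form of the argument is borrowed from the smoothness
framework of Roughgarden \cite{Rou15}.
Comparing with the optimum of a separately drawn type profile is the idea behind
its Bayesian extensions by Roughgarden \cite{Rou12} and Syrgkanis \cite{Syr12},
and is also used in \cite{EKLS19}.
Our proofs do not invoke any result of the works mentioned here.

\subsection{Paper Organization}
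Section~\ref{section:preliminaries} fixes notation and
Section~\ref{section:overview} explains where the simplification comes from.
The algorithm is stated in Section~\ref{section:algorithm}.
Sections \ref{section:bcr} and \ref{section:smoothness} bound its BCR, and
Section~\ref{section:computation} bounds its running time.

\section{Preliminaries}
\label{section:preliminaries}
The \emph{marginal cost} of resource $e$ at load $l$ is
$\Delta_{e}(l) = F_{e}(l + 1) - F_{e}(l)$.
The following properties hold for each power $l^{\alpha_{j}}$, and hence for
nonnegative combinations of these powers.

\begin{observation} \label{observation:costs}
The function $F_{e}$ is convex, $F_{e}(0) = 0$, and
$F_{e}(c x) \leq c^{\alpha} F_{e}(x)$ for all $c \geq 1$ and $x \geq 0$.
The function $\Delta_{e}$ is nonnegative and nondecreasing.
\end{observation}

\begin{definition*}[Prefix Load]
Given strategies $s_{1}, \dots, s_{i}$, where $0 \leq i \leq N$, let
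\[
L_{i, e}(t) \; = \; |\{ k \in [i] : e \in s_{k}(t_{k}) \}| \, .
\]
This quantity depends on $t$ only through $t_{1}, \dots, t_{i}$, and
$0 = L_{0, e}(t) \leq \cdots \leq L_{N, e}(t) = l_{e}^{s(t)}$.
\end{definition*}

\begin{definition*}[Smoothness]
The marginal costs are \emph{$(\lambda, \mu)$-smooth} if
\begin{equation} \label{equation:smooth}
m \cdot \Delta_{e}(l) \; \leq \; \lambda \cdot F_{e}(m) + \mu \cdot F_{e}(l)
\end{equation}
for every $e \in E$ and all integers $l, m \geq 0$.
\end{definition*}

\section{Overview of the Main Challenges and Techniques}
\label{section:overview}
Emek et al.~\cite{EKLS19} identify four obstacles.
The first is that an expected cost is a sum over exponentially many type
profiles, which leads them to work with estimates.
But the cost of a resource depends only on its load, a sum of independent
Bernoulli variables with at most $N + 1$ possible values.
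We maintain the distribution of this sum exactly.

The other three obstacles are bounding the smoothness and the potential of their
game, deciding when to stop the dynamics, and deciding which profile to output.
We have no game and no dynamics, since a strategy is never revised.
Each agent is charged the expected cost that she adds to that of her
predecessors, so the charges sum to exactly $C(s)$.
All that remains of these obstacles is the scalar inequality
\eqref{equation:smooth}.

One may still worry that the optimal action of agent $i$ depends on the whole
type profile, and is therefore correlated with the algorithm's loads.
This is harmless because the weights given to the oracle are fixed numbers.
The oracle's answer for $t_{i}$ competes with all actions in $A_{i}^{t_{i}}$ at
once, whichever of them the optimum selects.

\section{The Algorithm}
\label{section:algorithm}
Algorithm \texttt{Bayes-Greedy} performs the following two steps for
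$i = 1, \dots, N$ and outputs $s = (s_{1}, \dots, s_{N})$.
\begin{enumerate}
\item
For each resource $e \in E$, compute its expected marginal cost under the
strategies $s_{1}, \dots, s_{i - 1}$ fixed so far,
\[
w_{i}(e) \; = \;
\Ex_{\tau \sim p}\big[ \Delta_{e}\big(L_{i - 1, e}(\tau)\big) \big] \, .
\]
\item
For each type $t_{i} \in T_{i}$, let $s_{i}(t_{i})$ be the oracle's answer on
input $(i, t_{i}, w_{i})$.
\end{enumerate}
The vector $w_{i}$ is nonnegative and does not depend on any realized type, so
$s_{i}$ is a legal strategy.
Throughout the analysis, $s$ denotes the output of \texttt{Bayes-Greedy}.

\section{Bounding the BCR with Smoothness Parameters}
\label{section:bcr}

\begin{lemma} \label{lemma:telescoping}
$C(s) = \Ex_{t \sim p}\big[ \sum_{i \in [N]} w_{i}(s_{i}(t_{i})) \big]$.
\end{lemma}

\begin{proof}
For every agent $i$, resource $e$, and type profile $t$,
\[
F_{e}\big(L_{i, e}(t)\big) - F_{e}\big(L_{i - 1, e}(t)\big)
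\; = \;
\mathbf{1}[e \in s_{i}(t_{i})] \cdot \Delta_{e}\big(L_{i - 1, e}(t)\big) \, .
\]
The first factor on the right depends only on $t_{i}$ and the second only on
$t_{1}, \dots, t_{i - 1}$.
They are thus independent, and their product has expectation
$\Pr[e \in s_{i}(t_{i})] \cdot w_{i}(e)$.
Take expectations and sum over $i$ and $e$.
The left side telescopes to $C(s)$, and the right side becomes the claimed
expression.
\end{proof}

\begin{theorem} \label{theorem:bcr}
If the marginal costs are $(\lambda, \mu)$-smooth with $\mu < 1 / \varrho$, then
\[
C(s) \; \leq \;
\frac{\lambda}{1 / \varrho - \mu} \cdot \Ex_{t \sim p}[\OPT(t)] \, .
\]
\end{theorem}

\begin{proof}
Fix a type profile $t$ and an action profile $a \in A^{t}$ that attains
$\OPT(t)$.
Then
\begin{align*}
\frac{1}{\varrho} \sum_{i \in [N]} w_{i}(s_{i}(t_{i}))
\; &\leq \; \sum_{i \in [N]} \sum_{e \in a_{i}} w_{i}(e) \\
&\leq \; \sum_{e \in E} l_{e}^{a} \cdot
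  \Ex_{\tau \sim p}\Big[ \Delta_{e}\big(l_{e}^{s(\tau)}\big) \Big] \\
&\leq \; \sum_{e \in E} \Ex_{\tau \sim p}\Big[
  \lambda \cdot F_{e}(l_{e}^{a}) + \mu \cdot F_{e}\big(l_{e}^{s(\tau)}\big) \Big]
\; = \; \lambda \cdot \OPT(t) + \mu \cdot C(s) \, .
\end{align*}
The first transition is the oracle's guarantee, as $a_{i} \in A_{i}^{t_{i}}$.
The second uses $L_{i - 1, e}(\tau) \leq l_{e}^{s(\tau)}$ and the monotonicity
of $\Delta_{e}$.
The third applies \eqref{equation:smooth} for each $\tau$, with the fixed
integer $m = l_{e}^{a}$.
Averaging over $t \sim p$ and using Lemma~\ref{lemma:telescoping} gives
$C(s) / \varrho \leq \lambda \cdot \Ex_{t \sim p}[\OPT(t)] + \mu \cdot C(s)$,
which rearranges to the claim.
\end{proof}

\section{Smoothness Parameters}
\label{section:smoothness}
Define $\epsilon > 0$ by $(1 + \epsilon)^{\alpha} = 1 + 1 / \varrho$, and let
$\lambda = (1 + 1 / \epsilon)^{\alpha - 1}$ and
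$\mu = (1 + \epsilon)^{\alpha - 1} - 1$.

\begin{theorem} \label{theorem:smoothness}
The marginal costs are $(\lambda, \mu)$-smooth.
Moreover, $\mu < 1 / \varrho$ and
$\lambda / (1 / \varrho - \mu) = \epsilon^{-\alpha}
\leq (\alpha \varrho / \ln 2)^{\alpha}$.
\end{theorem}

\begin{proof}
The coefficients $\frac{1}{1 + \epsilon}$ and $\frac{1}{1 + 1 / \epsilon}$ sum
to $1$, so Observation~\ref{observation:costs} gives
\[
F_{e}(l + m)
\; \leq \;
\frac{F_{e}\big((1 + \epsilon) l\big)}{1 + \epsilon}
+ \frac{F_{e}\big((1 + 1 / \epsilon) m\big)}{1 + 1 / \epsilon}
\; \leq \;
(1 + \mu) \cdot F_{e}(l) + \lambda \cdot F_{e}(m) \, .
\]
Since $\Delta_{e}$ is nondecreasing, we also have
$m \cdot \Delta_{e}(l) \leq F_{e}(l + m) - F_{e}(l)$, and
\eqref{equation:smooth} follows.
Next,
\[
1 / \varrho - \mu
\; = \; (1 + \epsilon)^{\alpha} - (1 + \epsilon)^{\alpha - 1}
\; = \; \epsilon (1 + \epsilon)^{\alpha - 1}
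\; = \; \epsilon^{\alpha} \lambda \; > \; 0 \, .
\]
Finally,
$\alpha \epsilon \geq \alpha \ln(1 + \epsilon) = \ln(1 + 1 / \varrho)
\geq (\ln 2) / \varrho$,
where the last step uses the concavity of $\ln(1 + x)$ on $[0, 1]$.
\end{proof}

\section{Efficient Computation of the Marginal Costs}
\label{section:computation}
The cost estimates of \cite{EKLS19} require evaluating powers with constant
exponents.
We need such powers only for the integers $1, \dots, N$ and count each as one
operation; Remark~\ref{remark:rounding} shows that rough values are enough.

\begin{theorem} \label{theorem:time}
Besides its oracle calls, \texttt{Bayes-Greedy} can be implemented with
$O\big(|E| \cdot (q N + N^{2} + \sum_{i} |T_{i}|)\big)$ arithmetic operations.
If the input and the powers $l^{\alpha_{j}}$, $l \in [N]$, are given as
rationals, then all intermediate numbers have polynomial encoding length.
\end{theorem}

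\begin{proof}
Tabulate $\Delta_{e}(l)$ for $e \in E$ and $0 \leq l < N$, using $O(q N |E|)$
operations.
Let $P_{i, e}(l) = \Pr_{t \sim p}[L_{i, e}(t) = l]$, so that $P_{0, e}$ is
concentrated on $0$, and let
$x_{i, e} = \sum_{t_{i} : e \in s_{i}(t_{i})} p_{i}(t_{i})$.
The definition of $w_{i}$ and the standard recurrence for a sum of independent
Bernoulli variables give
\[
w_{i}(e) = \sum_{l = 0}^{i - 1} P_{i - 1, e}(l) \, \Delta_{e}(l)
\quad \text{and} \quad
P_{i, e}(l) =
(1 - x_{i, e}) \, P_{i - 1, e}(l) + x_{i, e} \, P_{i - 1, e}(l - 1) \, .
\]
Evaluating the first formula before the oracle calls of agent $i$, and the
second after them, takes $O(|E| \cdot (N + |T_{i}|))$ operations.

For the encoding length, let $D_{i}$ be the product of the denominators of the
probabilities $p_{i}(t_{i})$, $t_{i} \in T_{i}$.
By induction, $P_{i, e}(l) \in [0, 1]$ is an integer multiple of
$1 / (D_{1} \cdots D_{i})$, so its length is polynomial.
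Each weight is a sum of at most $N$ products of such a number and a table entry,
so its length is polynomial too.
\end{proof}

\begin{remark} \label{remark:rounding}
Irrational powers can be rounded.
Fix $\delta \in (0, 1)$ and replace each difference
$(l + 1)^{\alpha_{j}} - l^{\alpha_{j}}$ by an $O(\log N)$-bit rational within
distance $\delta$ of it (for rational $\alpha_{j}$, extract the roots by binary
search).
These differences are at least $1$, so each weight is multiplied by a factor in
$[1 - \delta, 1 + \delta]$.
The oracle's answers are then
$\frac{1 + \delta}{1 - \delta} \varrho$-approximate for the exact weights
$w_{i}$, and the analysis applies with this value in place of $\varrho$.
\end{remark}

Theorems \ref{theorem:bcr} and \ref{theorem:smoothness} give the BCR asserted in
Theorem~\ref{theorem:main}, and Theorem~\ref{theorem:time} gives the running
time.
This completes its proof.

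\end{document}
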